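\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pHDC}{\textsc{$p$-HDC}}
\newcommand{\SAT}{\textsc{3-Sat}}
\newcommand{\hd}{\mathsf{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\step}[1]{\par\smallskip\noindent\fbox{\textit{#1}}\ }

\title{A Short Proof That $p$-Norm Hamming Centroids\\ Are Hard to Compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{$p$-Norm Hamming Centroid} problem asks for a binary string whose
Hamming distances to $m$ given strings of length~$n$ form a vector of $p$-norm
at most~$k$. Chen, Hermelin, and Sorge proved that it is NP-hard for every fixed
rational $p>1$, and that the Exponential Time Hypothesis excludes running times
$2^{o(n+m)}$ and $2^{o(k^{p/(p+1)})}$.

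We prove these results by a half-page reduction from \SAT. It uses one string
for each variable, one for each clause, the all-zero string, and the complements
of all these. The only fact needed about $p$ is that $x^p$ is strictly convex.
The same instances settle the cases of distinct input strings and of committee
elections, with no further construction. We also include a short proof of the
nearly matching upper bound.
\end{abstract}

\section{Introduction}

A natural way to summarize a collection of binary strings is by a single string,
a \emph{centroid}, that is close to all of them in Hamming distance. How hard a
centroid is to find depends on how the distances are combined. For their sum we
get \textsc{Consensus String}, which is solved by a majority vote in each
column. For their maximum we get \textsc{Closest String}, which is
NP-hard~\cite{FL}. The $p$-norms interpolate between these two objectives. They
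have been proposed, for instance, for electing a committee from approval
ballots~\cite{Siv}. Chen, Hermelin, and Sorge~\cite{CHS} showed that hardness
sets in as soon as $p$ exceeds~$1$. This note gives a simpler proof of their
theorem.

\paragraph{Problem definition, notations, and conventions.}
Let $\hd$ denote the Hamming distance, and write
$\|(x,S)\|_p=\big(\sum_{s\in S}\hd(x,s)^p\big)^{1/p}$. For a fixed rational
$p>1$ we study the following problem.
\begin{quote}
\textsc{$p$-Norm Hamming Centroid} (\pHDC)\\
\emph{Input:} A collection $S$ of $m$ strings in $\{0,1\}^n$ and a real
$k\ge 0$.\\
\emph{Question:} Does some $x\in\{0,1\}^n$ satisfy $\|(x,S)\|_p\le k$?
\end{quote}
Such an $x$ is a \emph{solution}. In \textsc{$p$-Norm Approval Committee}, the
input also contains an integer~$t$, and a solution must have exactly $t$ ones.

We identify a string with the set of columns in which it has a one, so that
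\begin{equation}\label{eq:dist}
  \hd(X,A)=|X|+|A|-2|X\cap A|.
\end{equation}
We say that $X$ \emph{bisects} $A$ if $|X\cap A|=|A|/2$.

In \SAT, a formula consists of $M$ clauses over $N$ variables, each clause being
a set of one, two, or three literals. We use two standard facts. The problem is
NP-hard~\cite{Karp}, and it cannot be solved in $2^{o(N+M)}$ time unless the
Exponential Time Hypothesis (ETH) fails~\cite{IPZ}.

\paragraph{Our contributions.}
We reprove all the hardness results of~\cite{CHS} with one construction:
NP-hardness, also for distinct strings (Theorem~\ref{thm:hard}), the two ETH
lower bounds (Corollary~\ref{cor:eth}), and the committee version
(Corollary~\ref{cor:committee}). These statements are due to Chen, Hermelin, and
Sorge. What is new is the proof.

Their reduction, the only earlier one we know of, starts from
\textsc{3-Coloring}. For $p=a/b$, it fixes the number of ones in a solution with
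a gadget that has $2^{a-b}$ copies of one string and a length proportional to
$2^b+2$. This gadget is analyzed by calculus, and the vertex and edge gadgets by
case distinctions. Removing the repeated strings takes a second construction and
three more claims.

We avoid all of this by making the \emph{whole} instance closed under
complementation. Then every string has the same average distance to the input,
and one application of convexity turns the norm bound into a system of linear
equations that does not involve~$p$. One of these equations fixes the number of
ones, and a block of otherwise unused columns makes it harmless.

For completeness, Section~\ref{sec:algo} reproves the upper bound
of~\cite{CHS}, which shows that the exponent $p/(p+1)$ is the right one.

\paragraph{Related work.}
The ingredients of our proof are familiar. Chen, Hermelin, and Sorge already
apply convexity to pairs of far-apart strings in their vertex and edge
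gadgets~\cite[Lemma~2]{CHS}. Frances and Litman~\cite{FL} reduce \SAT\ to
\textsc{Closest String} with radius half the string length, and they use
distance constraints at this radius to force equalities between coordinates;
see~\cite{DFG} for a recent treatment. Mikl\'os and Smith~\cite{MS} use
complementary pairs of strings in their work on counting Hamming medians.
Amanatidis et al.~\cite{ABLMR} prove hardness for ordered weighted averages of
Hamming distances. To our recollection, they too work with instances in which
each column has equally many zeros and ones.

Bisecting all members of a set family, that is, achieving discrepancy zero, is a
well-known NP-hard problem (see, e.g.,~\cite{Gur}). We do not rely on this, and
instead encode clauses directly, with slack elements as in the textbook
reduction from \SAT\ to \textsc{Subset Sum}~\cite[Section~34.5.5]{CLRS}.

\section{NP-hardness for every \boldmath$p>1$}\label{sec:hard}

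We first describe the solutions of an instance that is closed under
complementation. We then choose the instance so that its solutions encode
satisfying assignments.

\begin{lemma}\label{lem:bisect}
Let $p>1$, let $\Omega$ be a set of $2h>0$ columns, and let $\F$ be a family of
subsets of~$\Omega$ with $\emptyset\in\F$. Let $S$ be the set consisting of the
members of $\F$ and their complements, and let $m=|S|$. Then, for each
$X\subseteq\Omega$,
\[
  \|(X,S)\|_p\le m^{1/p}h
  \quad\Longleftrightarrow\quad
  |X|=h \text{ and $X$ bisects every member of $\F$.}
\]
\end{lemma}

\begin{proof}
Since $\hd(X,A)+\hd(X,\Omega\setminus A)=2h$, the $m$ distances from $X$ to $S$
have mean~$h$. By strict convexity, their $p$th powers sum to at least $mh^p$,
with equality exactly when all distances equal~$h$. So the norm bound holds if
and only if $\hd(X,A)=h$ for all $A\in\F$. For $A=\emptyset$ this says $|X|=h$.
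Given that, \eqref{eq:dist} turns $\hd(X,A)=h$ into $|A|=2|X\cap A|$.
\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed rational $p>1$, \pHDC\ is NP-hard, even if the input strings are
distinct and $k$ is an integer.
\end{theorem}

\begin{proof}
Let $\varphi$ be a \SAT\ formula with $N$ variables and $M$ distinct clauses.

\step{Construction.}
Take a column for each of the $2N$ literals, a private set $Y_C$ of $|C|-1$
columns for each clause~$C$, and one more column~$z$. Let $h$ be the number of
these columns, and add $h$ further \emph{padding} columns. The family $\F$
consists of
\[
  \emptyset,\qquad
  \{v,\bar v\}\ \text{ for each variable $v$},\qquad
  C\cup Y_C\cup\{z\}\ \text{ for each clause $C$}.
\]
Let $S$ consist of these sets and their complements. These are $m=2(N+M+1)$
distinct strings of length $n=2h$. Set $k=m^{1/p}h$. Figure~\ref{fig:example}
shows an example.

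To make $k$ an integer, write $p=a/b$ and first add unused variables
to~$\varphi$ until $m$ is a power of~$2^a$. This increases $N+M$ by at most a
constant factor. The construction takes polynomial time.

\step{Correctness.}
Suppose that $\varphi$ has a satisfying assignment. Put the true literals
into~$X$. For each clause~$C$, if $r\ge1$ of its literals are true, add $|C|-r$
columns of~$Y_C$. Since $C\cup Y_C\cup\{z\}$ has $2|C|$ elements, $X$ now bisects
every member of~$\F$. Add padding columns until $|X|=h$. By
Lemma~\ref{lem:bisect}, $X$ is a solution.

Conversely, let $X$ be a solution. By Lemma~\ref{lem:bisect}, $X$ bisects every
member of~$\F$. So does its complement, and hence we may assume $z\notin X$. As
$X$ contains exactly one of $v$ and $\bar v$ for each variable~$v$, it defines a
truth assignment. For each clause~$C$, it contains $|C|$ elements of
$C\cup Y_C$, and at most $|C|-1$ of them lie in~$Y_C$. Thus $C$ has a true
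literal.
\end{proof}

\begin{figure}[t]
\centering
$\begin{array}{l|cccccc|cc|c|c|c}
 & u&\bar u&v&\bar v&w&\bar w&\multicolumn{2}{c|}{Y_{C_1}}&Y_{C_2}&z&\text{padding}\\
\hline
\emptyset & 0&0&0&0&0&0&0&0&0&0&00000\,00000\\
u         & 1&1&0&0&0&0&0&0&0&0&00000\,00000\\
v         & 0&0&1&1&0&0&0&0&0&0&00000\,00000\\
w         & 0&0&0&0&1&1&0&0&0&0&00000\,00000\\
C_1       & 1&0&1&0&1&0&1&1&0&1&00000\,00000\\
C_2       & 0&1&0&1&0&0&0&0&1&1&00000\,00000\\
\hline
X         & 1&0&0&1&1&0&1&0&1&0&11111\,00000
\end{array}$
\caption{The family $\F$ for the clauses $C_1=\{u,v,w\}$ and
$C_2=\{\bar u,\bar v\}$, without unused variables. The solution $X$ makes $u$,
$\bar v$, and $w$ true. It is at distance $h=10$ from each of the six strings
and from each of their complements.}
\label{fig:example}
\end{figure}

The running time lower bounds follow from the size of the instance.

\begin{corollary}\label{cor:eth}
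Fix a rational $p>1$. Unless the ETH fails, \pHDC\ can be solved neither in
$2^{o(n+m)}\cdot(nm)^{O(1)}$ time nor in $2^{o(k^{p/(p+1)})}\cdot(nm)^{O(1)}$
time, even if the input strings are distinct.
\end{corollary}

\begin{proof}
We have $h\le 2N+2M+1$, so $n$ and $m$ are $O(N+M)$, and so is
$k^{p/(p+1)}=(mh^p)^{1/(p+1)}$. Either algorithm would therefore solve \SAT\ in
$2^{o(N+M)}$ time.
\end{proof}

\begin{corollary}\label{cor:committee}
Theorem~\ref{thm:hard} and Corollary~\ref{cor:eth} also hold for
\textsc{$p$-Norm Approval Committee}.
\end{corollary}

\begin{proof}
Set $t=h$. By Lemma~\ref{lem:bisect}, every solution already has exactly $h$
ones.
\end{proof}

\section{A subexponential-time algorithm}\label{sec:algo}

The upper bound in~\cite[Theorem~2]{CHS} chooses between a dynamic program for
small~$m$ and a search around the input strings for large~$m$. We keep the ideas
of that proof, and observe that the dynamic program alone suffices: the argument
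behind the search also bounds the size of its table. In this section, as is
implicit in~\cite{CHS}, evaluating $p$th powers and adding and comparing reals
take unit time.

\begin{theorem}\label{thm:algo}
For fixed $p>1$ and $\varepsilon>0$, \pHDC\ can be solved in
$O\big(nm^2\cdot 2^{k^{p/(p+1)+\varepsilon}}\big)$ time.
\end{theorem}

\begin{proof}
Delete each column on which all input strings agree, since a solution may copy
their symbol there. Accept if no column remains. Each remaining column adds at
least one to the sum of the distances, and $d\le d^p$ for integers $d\ge0$. So we
may reject if more than $k^p$ columns remain. From now on, $1\le n\le k^p$.

For $x\in\{0,1\}^j$, consider the vector of distances from $x$ to the length-$j$
prefixes of the $m$ input strings. Let $D_j$ be the set of all such vectors that
have $p$-norm at most~$k$. Then $D_0=\{0\}$, and a solution exists if and only if
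$D_n\neq\emptyset$. Extending $x$ never decreases a distance. Hence we obtain
$D_j$ by adding the $j$th input column, or its complement, to each vector of
$D_{j-1}$, and then discarding duplicates and vectors of norm greater than~$k$.

Let $K=k^{p/(p+1)}$. We claim that $|D_j|\le m(k^p+1)^K$. If $m\le K$, this holds
because each entry of a vector in $D_j$ is an integer between $0$ and~$k$. If
$m>K$, then each vector in $D_j$ has an entry that is at most
$k/m^{1/p}<k/K^{1/p}=K$. The corresponding $x$ thus differs from one of the $m$
prefixes in at most $K$ columns, and there are at most
$m(n+1)^K\le m(k^p+1)^K$ such strings.

Using radix sort to remove duplicates, the total time is $O(nm^2(k^p+1)^K)$.
This gives the stated bound, as $\log_2(k^p+1)\le k^\varepsilon$ for all
sufficiently large~$k$.
\end{proof}

\section{Conclusion and Outlook}

On instances that are closed under complementation, the norm bound of
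Lemma~\ref{lem:bisect} asks for a string that is equidistant from all input
strings, whatever the value of $p>1$. Rationality of $p$ served only to write
$k$ as an integer. With the threshold given symbolically, the reduction works
for every real $p>1$, and more generally for deciding whether
$\sum_{s\in S}f(\hd(x,s))\le m f(n/2)$ for some $x$, where $f$ is any strictly
convex function. It also works for \textsc{Closest String} with radius $n/2$,
since the maximum of the distances equals their mean only if they are all equal.
The argument concerns exact solutions only, and it does not address the question
in~\cite{CHS} of whether \pHDC\ has a polynomial-time approximation scheme.

\end{document}
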